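\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Brill--Noether Generality of Binary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~He proved that on a general binary curve the spaces of linear series, with suitable multi-vanishing imposed at one general point of each component, are empty or of the expected dimension. We give a short proof of the full theorem, in every characteristic. We work with tuples of polynomials, and remove one node at a time by degenerating the minors of a matrix with two rows. The proof needs no compactified Jacobian, no stability condition, and no division into cases according to the position of $d$ relative to $g+r$.
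\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic. By the theorem of Griffiths and Harris \cite{GH}, the linear series of degree $d$ and rank $r$ on a general smooth curve of genus $g$, when there are any, form a space of dimension
$$\rho_{g,r,d}=g-(r+1)(g-d+r).$$
This note concerns the same statement for a \textbf{binary curve} $X$, the union of two projective lines $Z_1,Z_2$ meeting in $g+1$ nodes. Write $G^r_{\underline d}(X)$ for the space of linear series of rank $r$ and multi-degree $\underline d=(d_1,d_2)$ on $X$, and put $d=d_1+d_2$. Caporaso \cite{Cap} treated balanced multi-degrees with $r\le 2$. The general result is due to He.

\begin{thm}[{\cite[Theorems 1.1 and 3.4]{He}}]\label{thm:intro}
Let $X$ be a general binary curve of genus $g$, and let $d_1,d_2\ge -1$. If $G^r_{\underline d}(X)$ is nonempty, it has pure dimension $\rho_{g,r,d}$. More generally, an admissible and bounded multi-vanishing condition at general points $P_1\in Z_1$ and $P_2\in Z_2$ defines a locus in $G^r_{\underline d}(X)$ that is empty or of the expected dimension.
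\end{thm}

The precise statement is Theorem \ref{thm:main}, and its terminology is explained in \S\ref{subsec:multi}.

To our knowledge, the only earlier proof for arbitrary $r$ is the one in \cite{He}. Following \cite{GH}, it separates the two branches of a node and moves them to $P_1$ and $P_2$, which trades the node for extra vanishing. The difficulty is that $\mathrm{Pic}^{\underline d}(X)$ is not proper, while the obvious space of limits in a Grassmannian is too large. He therefore constructs spaces of linear series over Esteves' compactified Jacobian \cite{Est}, stratifies them, and checks the inductive hypothesis on each stratum. Four ranges of degrees are treated separately. The ranges $d\le g+r-2$ and $d=g+r-1$ use different polarizations, and the ranges $d=g+r$ and $d>g+r$ are reduced to those by further stratifications.

We keep the idea of trading a node for vanishing, and replace the rest by one observation. A section on $X$ is a pair of polynomials $(f,h)$, and multiplying $h$ by the same constant in all sections does not change the isomorphism class of a linear series. When we take a limit, we use this freedom to keep \emph{the section with the most imposed vanishing} nonzero on both components. This can always be done (Lemma \ref{lem:limit}), and it excludes the excess limits. If a gluing constant tends to $0$ or $\infty$, the polynomials on one component acquire a common root, and dividing by it removes that node. The degeneration itself becomes a single identity between minors, equation \eqref{eq:minor}, which works in all degrees. The whole induction is Proposition \ref{prop:key}. The consequences for limit linear series on binary curves \cite[Corollary 1.2]{He}, which rest on \cite{OssDim,OssLim}, follow as before.

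Several ingredients are borrowed. Maps from the two rational components are the basic tool of \cite{Cap}, and a linear-algebra model dual to ours appears in \cite[Remark 3.6]{He}, where it is credited to E.~Larson. We move the two branches at different speeds, which is a one-parameter form of He's two successive limits. The outcome, that all vanishing orders but one increase, is also found in \cite{He}, and is familiar from chains of elliptic curves \cite{Wel,OssBN} and chains of loops \cite{CDPR}. The degeneration of $2\times2$ minors to monomials is the standard Gr\"obner degeneration (see \cite{Stu}). What we add is the choice of limit and the induction that it allows. No result of these papers is used in the proof.

\subsection*{Conventions.} Varieties are reduced and may be reducible. The zero polynomial has degree $-\infty$, and the empty set has dimension $-\infty$. Besides elementary dimension theory and the dimension of a Schubert variety, we use only Chevalley's theorem \cite[13.1.3]{EGA}: for a morphism of varieties $C\to S$ and an integer $e$, the points of $C$ at which the fiber has local dimension greater than $e$ form a closed set.

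\section{Linear series in coordinates and spaces of frames}

This section rewrites the problem in terms of polynomials, and proves the lemma that stands in for a compactification.

\subsection{Coordinates on a binary curve.}\label{subsec:coord}
Put $n=g+1$, and let $P_i\in Z_i$ be smooth points of $X$. Choose coordinates $u$ on $Z_1$ and $v$ on $Z_2$ in which $P_1$ and $P_2$ are at infinity. The nodes then identify $u=x_i$ with $v=y_i$ for $1\le i\le n$, where the $x_i$ are distinct and so are the $y_i$. To say that $(X,P_1,P_2)$ is general is to say that
$$z=(x_1,y_1,\dots,x_n,y_n)$$
lies in a suitable dense open subset of $\mathbb A^{2n}$.

Every line bundle of multi-degree $\underline d$ is obtained by gluing $\mathcal O_{Z_1}(d_1P_1)$ to $\mathcal O_{Z_2}(d_2P_2)$ with constants $\lambda\in(k^*)^n$, which are unique up to a common factor. Call this bundle $L_\lambda$. The normalization $\lambda_n=1$ identifies $\mathrm{Pic}^{\underline d}(X)$ with $(k^*)^g$. The sections of $L_\lambda(-m_1P_1-m_2P_2)$ are the pairs $(f,h)\in k[u]\oplus k[v]$ such that
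\begin{equation}\label{eq:sections}
\deg f\le d_1-m_1,\qquad \deg h\le d_2-m_2,\qquad f(x_i)=\lambda_ih(y_i)\quad(1\le i\le n).
\end{equation}

\subsection{Multi-vanishing conditions.}\label{subsec:multi}
We use the terminology of \cite{OssLim} and \cite[\S2.2]{He}. Let $D_\bullet=(D_0<D_1<\cdots)$ be a finite or infinite sequence of effective divisors supported on $\{P_1,P_2\}$.

\begin{defn}
Consider integers $a_0\le\dots\le a_r$ of the form $a_j=\deg D_{l_j}$, and let $r_l$ be the number of indices $j$ with $l_j=l$. The sequence $a_\bullet$ is \textbf{admissible} if $r_l\le\deg(D_{l+1}-D_l)$ whenever $D_{l+1}$ exists. A linear series $(L,V)$ of rank $r$ has \textbf{multi-vanishing sequence at least $a_\bullet$} along $D_\bullet$ if
$$\dim V(-D_{l_j})\ge r+1-j\qquad(0\le j\le r),$$
where $V(-D)=V\cap H^0(X,L(-D))$. These series form a closed subset $G^r_{\underline d}(X;D_\bullet,a_\bullet)$ of $G^r_{\underline d}(X)$.
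\end{defn}

\subsection{Frames.}
It is easier to count bases of linear series than the series themselves.

\begin{defn}
A \textbf{type} is a sequence $\tau=(p_j,q_j)_{0\le j\le r}$ of pairs of integers with
$$p_0\ge\dots\ge p_r\ge0\qquad\text{and}\qquad q_0\ge\dots\ge q_r\ge0.$$
A \textbf{frame} of type $\tau$ is a linearly independent sequence $s=(s_0,\dots,s_r)$ of elements $s_j=(f_j,h_j)$ of $k[u]\oplus k[v]$ with $\deg f_j<p_j$ and $\deg h_j<q_j$. We write $F=(f_0,\dots,f_r)$ and $H=(h_0,\dots,h_r)$.
\end{defn}

The frames of type $\tau$ form an open subset of an affine space of dimension
$$|\tau|=\sum_{j=0}^r(p_j+q_j).$$
Let $U(\tau)$ be the smaller open subset on which
$$f_r\ne0\quad\text{and}\quad h_r\ne0.$$
For $n\ge0$ and $z\in\mathbb A^{2n}$, we impose the nodes in two ways, with and without gluing constants:
\begin{align*}
M_z(\tau)&=\{(\lambda,s):\ \lambda\in(k^*)^n,\ s\text{ a frame of type }\tau,\ F(x_i)=\lambda_iH(y_i)\text{ for all }i\},\\
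R_z(\tau)&=\{s\in U(\tau):\ F(x_i)\text{ and }H(y_i)\text{ are linearly dependent for all }i\}.
\end{align*}

\subsection{Limits of frames.}
Let $\Gamma$ be the product of $k^*$ with the group of invertible triangular matrices of size $r+1$. The first factor acts on frames by $(F,H)\mapsto(F,cH)$. The second replaces each $s_j$ by a nonzero multiple of $s_j$ plus a linear combination of $s_{j+1},\dots,s_r$. This action preserves $U(\tau)$ and its closed subsets $R_z(\tau)$.

\begin{lem}\label{lem:limit}
Let $S$ be a variety and $C\subset U(\tau)\times S$ a closed $\Gamma$-stable subset. For every integer $e$, the set of $t\in S$ with $\dim C_t\le e$ is open.
\end{lem}

\begin{proof}
Let $C'\subset C$ be the set of points at which the fiber has local dimension greater than $e$. It is closed by Chevalley's theorem, and it is $\Gamma$-stable. We must show that its image in $S$ is closed.

Put $A=k[[\varepsilon]]$ and $K=k((\varepsilon))$. A point $t$ in the closure of the image is the limit at $\varepsilon=0$ of the image of some $K$-point of $C'$. Let $s$ be the frame of that $K$-point. It suffices to move $s$ by $\Gamma(K)$ so that it has a limit in $U(\tau)$, because this gives a point of $C'$ over $t$.

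First rescale $H$ so that the least valuation of a coefficient of $h_r$ equals that of $f_r$. Let $\Lambda$ be the free $A$-module of pairs of polynomials of degrees less than $p_0$ and $q_0$, and put $\Lambda_j=\Lambda\cap\langle s_j,\dots,s_r\rangle_K$. Each $\Lambda/\Lambda_j$ is torsion free, so $\Lambda_r\subset\dots\subset\Lambda_0\subset\Lambda$ is a chain of direct summands. After a triangular change we may therefore assume that $s_j,\dots,s_r$ is a basis of $\Lambda_j$ for every $j$. The reductions of $s_0,\dots,s_r$ modulo $\varepsilon$ are then independent. Since $s_r$ has only been multiplied by a scalar, the first rescaling ensures that both $f_r$ and $h_r$ have nonzero reduction.
\end{proof}

\section{Proof of the main theorem}

We first show that each general node imposes $r$ conditions on frames. The theorem then follows by forgetting the basis.

\begin{prop}\label{prop:key}
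Let $\tau=(p_j,q_j)_{0\le j\le r}$ be a type and let $n\ge0$. For general $z\in\mathbb A^{2n}$, both $M_z(\tau)$ and $R_z(\tau)$ have dimension at most $e=|\tau|-nr$.
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $|\tau|$. There is nothing to prove if $n=0$, or if $(p_r,q_r)=(0,0)$, in which case there are no frames. We exclude these cases, and write $M=M_z(\tau)$ and $R=R_z(\tau)$.

\smallskip
1) \emph{It is enough to bound one of $M$ and $R$.}
Let $M'\subset M$ be the open subset where $s\in U(\tau)$. Forgetting $\lambda$ gives a map $M'\to R$, which is bijective over the frames for which all the vectors $F(x_i)$ and $H(y_i)$ are nonzero.

If $s\in U(\tau)$ has $F(x_i)=0$, divide $F$ by $u-x_i$. The result lies in $U(\tau')$, where $\tau'=(p_j-1,q_j)_j$ is a type because $f_r\ne0$. Let $z'$ be $z$ with its $i$th pair omitted. The division embeds the locus $F(x_i)=0$ of $R$ in $R_{z'}(\tau')$. It also embeds the locus $F(x_i)=0$ of $M'$ in $k^*\times M_{z'}(\tau')$: the first factor records $\lambda_i$, and every other $\lambda_l$ is divided by $x_l-x_i$. Since
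$$|\tau'|-(n-1)r=e-1,$$
both loci have dimension at most $e$ by induction. The same holds for the loci $H(y_i)=0$. Thus $\dim M'\le e$ if and only if $\dim R\le e$.

Suppose that $p_r>n$ or $q_r>n$. By Lagrange interpolation, the $n(r+1)$ linear equations defining $M$ are independent for each $\lambda$. Hence $\dim M\le n+|\tau|-n(r+1)=e$, and both bounds hold. Suppose instead that $p_r,q_r\le n$. If one of $f_r,h_r$ were zero at a point of $M$, the other would have $n$ distinct roots and would be zero as well. So $M'=M$, and the two bounds are equivalent.

\smallskip
2) \emph{If two pairs of $\tau$ are equal, we bound $M$.}
Take the largest $j\le r$ with $(p_{j-1},q_{j-1})=(p_j,q_j)$. One of $p_j,q_j$, say $p_j$, can be lowered by one to give a type $\tau'$. Given a point of $M$, we can cancel the coefficient of $u^{p_j-1}$ in $f_j$ by subtracting a multiple of $s_{j-1}$ from $s_j$, after exchanging these two if necessary. The result is a point of $M_z(\tau')$. Hence $M$ is covered by two images of $\mathbb A^1\times M_z(\tau')$, and $\dim M\le1+(e-1)=e$ by induction on $|\tau|$.

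\smallskip
3) \emph{If the pairs of $\tau$ are distinct, we bound $R$.}
We may assume $p_r,q_r\ge1$, as otherwise $U(\tau)$ is empty. By Lemma \ref{lem:limit} with $S=\mathbb A^{2n}$, it suffices to find one $z$ with $\dim R_z(\tau)\le e$. Fix an integer $N>q_0$, so that the weights
$$w_j=Np_j-q_j$$
are distinct. Take a general $z'\in\mathbb A^{2n-2}$, and for $t\ne0$ let $z(t)$ consist of $z'$ and the pair $(x_n,y_n)=(t^{-N},t^{-1})$. Let $C\subset U(\tau)\times\mathbb A^1$ be the closure of the family of the $R_{z(t)}(\tau)$. It is $\Gamma$-stable, its fiber over $t\ne0$ is $R_{z(t)}(\tau)$, and $C_0\subset R_{z'}(\tau)$. By Lemma \ref{lem:limit} again, it suffices to show that $\dim C_0\le e$.

The expressions $\tilde f_j=t^{N(p_j-1)}f_j(t^{-N})$ and $\tilde h_j=t^{q_j-1}h_j(t^{-1})$ are regular functions on $U(\tau)\times\mathbb A^1$. At $t=0$ they equal the coefficient $\alpha_j$ of $u^{p_j-1}$ in $f_j$ and the coefficient $\beta_j$ of $v^{q_j-1}$ in $h_j$. The equation $f_j(x_n)h_l(y_n)=f_l(x_n)h_j(y_n)$ of the last node reads
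\begin{equation}\label{eq:minor}
\tilde f_j\,\tilde h_l=t^{\,w_j-w_l}\,\tilde f_l\,\tilde h_j .
\end{equation}
So every $s\in C_0$ satisfies $\alpha_j\beta_l=0$ whenever $w_j>w_l$. Let $c$ be the index of largest weight with $\alpha_c\ne0$, or the index of smallest weight if all $\alpha_j$ vanish. Then $\alpha_j=0$ when $w_j>w_c$, and $\beta_j=0$ when $w_j<w_c$. In other words, $s$ satisfies the degree bounds given by the sequence $\tau^c$ with $j$th pair
$$
\begin{cases}
(p_j-1,\ q_j)&\text{if }w_j>w_c,\\
(p_j,\ q_j)&\text{if }j=c,\\
(p_j,\ q_j-1)&\text{if }w_j<w_c.
\end{cases}
$$
This sequence is a type. Indeed, if $p_j=p_{j+1}$ then $w_{j+1}>w_j$, so $p_{j+1}$ is lowered whenever $p_j$ is. Likewise, if $q_j=q_{j+1}$ then $w_{j+1}<w_j$, so $q_{j+1}$ is lowered whenever $q_j$ is. We have shown that
$$C_0\subset\bigcup_{c=0}^rR_{z'}(\tau^c),\qquad\text{where }|\tau^c|=|\tau|-r.$$
Induction on $n$ gives $\dim C_0\le|\tau|-r-(n-1)r=e$.
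\end{proof}

Here is the full form of Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $X$ be a general binary curve of genus $g\ge0$, with general points $P_i\in Z_i$. Let $r\ge0$ and $d_1,d_2\ge-1$, and let $a_\bullet$ be admissible along $D_\bullet$. Assume that
$$\text{\rm(i)}\ \ d_1,d_2\le g\qquad\text{or}\qquad\text{\rm(ii)}\ \ D_{l_r}\le(d_1+1)P_1+(d_2+1)P_2.$$
Then $G^r_{\underline d}(X;D_\bullet,a_\bullet)$ is empty or of pure dimension
$$\rho=\rho_{g,r,d}-\sum_{j=0}^r(a_j-j)-\sum_{l\ge0}\binom{r_l}{2}.$$
In particular, $G^r_{\underline d}(X)$ is empty or of pure dimension $\rho_{g,r,d}$ for all $d_1,d_2\ge-1$. The generality condition on $(X,P_1,P_2)$ can be chosen to depend only on $g$.
\end{thm}

Condition (ii) is the first of the two requirements that make up $\underline d$-boundedness in \cite[Definition 2.6]{He}, so this statement contains \cite[Theorem 3.4]{He}.

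\begin{proof}
Write $G=G^r_{\underline d}(X;D_\bullet,a_\bullet)$, and use the coordinates of \S\ref{subsec:coord}. Suppose that (i) holds and (ii) fails. By \eqref{eq:sections}, a section of $L_\lambda(-D_{l_r})$ is zero on one component. On the other it has degree at most $g$ and $g+1$ roots, so it is zero there too, and $G$ is empty. We may thus assume (ii), and define a type $\tau$ by
$$p_jP_1+q_jP_2=(d_1+1)P_1+(d_2+1)P_2-D_{l_j}.$$
Let $j^*$ be the least index with $a_{j^*}=a_j$. Since $\sum_j(j-j^*)=\sum_l\binom{r_l}{2}$, we have
$$\rho=(r+1)(d-r)-rg-\sum_j(a_j-j^*).$$

\emph{Upper bound.} Let $M^1\subset M_z(\tau)$ be the locus $\lambda_n=1$. Rescaling $H$ shows that $M_z(\tau)\cong k^*\times M^1$. By \eqref{eq:sections}, sending $(\lambda,s)$ to $(L_\lambda,\langle s_0,\dots,s_r\rangle)$ defines a morphism $M^1\to G$. Its fiber over $(L,V)$ is the open set of independent tuples in $\prod_jV(-D_{l_j})$. This set is nonempty, since we can choose $s_r,s_{r-1},\dots,s_0$ in turn. Its dimension is at least $\sum_j(r+1-j^*)$, since $D_{l_j}=D_{l_{j^*}}$. Proposition \ref{prop:key} now gives
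$$\dim G\le\sum_j(d+2-a_j)-(g+1)r-1-\sum_j(r+1-j^*)=\rho.$$

\emph{Lower bound.} This is the usual count of equations. Let $E$ be the $(d+2)$-dimensional space of pairs $(f,h)$ with $\deg f\le d_1$ and $\deg h\le d_2$. Let $E_j\subset E$ be the subspace where $\deg f<p_j$ and $\deg h<q_j$, which has codimension $a_j$. Define $\Omega\subset Gr(r+1,E)$ by the conditions $\dim(V\cap E_j)\ge r+1-j$, and extend the $E_j$ to a complete flag. The locus $\Omega$ does not change if each $E_j$ is replaced by the member of this flag of codimension $a_j+j-j^*$, because the new condition for $j$ follows from the condition for $j^*$. By admissibility these codimensions increase strictly. So $\Omega$ is empty or a Schubert variety of codimension $\sum_j(a_j-j^*)$. The nodes cut out $G$ in $(k^*)^g\times\Omega$ locally by $(g+1)(r+1)$ equations. Hence every component of $G$ has dimension at least
$$g+(r+1)(d+1-r)-\sum_j(a_j-j^*)-(g+1)(r+1)=\rho.$$

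The assertion about $G^r_{\underline d}(X)$ is the case $D_\bullet=(0)$ and $a_\bullet=(0,\dots,0)$.

\emph{Uniformity.} Generality was used only to bound $\dim M_z(\tau)$. If $p_0\ge n$ or $q_0\ge n$, then by interpolation $s_0$ is confined, for each $\lambda$, to a vector space of dimension $p_0+q_0-n$. The bound for $\tau$ then follows from the bound for $\tau$ with its first pair omitted, or from $\dim(k^*)^n=n$ when $r=0$. So only the types with all entries less than $n$ restrict $z$, and only finitely many of these have frames.
\end{proof}

The next example shows why the open condition defining $U(\tau)$ is placed on the last member of the frame.

\begin{ex}
Take $n\ge1$, $r=2$ and $\tau=((2,n+1),(2,0),(2,0))$. The frames in which $h_0$ is a nonzero multiple of $\prod_i(v-y_i)$ have $H(y_i)=0$ for all $i$, so they satisfy all the linear dependence conditions. They form a family of dimension $7$, whereas $|\tau|-nr=7-n$. Proposition \ref{prop:key} would therefore fail for $R_z(\tau)$ if we required only $F,H\ne0$, or only $f_0,h_0\ne0$.
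\end{ex}

We close by indicating why the polarizations of \cite{He} have no counterpart here.

\begin{rem}
Hypothesis (ii) says exactly that $p_r,q_r\ge0$, and the theorem fails without some restriction of this kind \cite[Example 3.5]{He}. An induction must therefore preserve it in the limit. In a compactified Jacobian the limit is determined by the line bundle and the polarization, without reference to the sections, so the restriction has to be recovered on each boundary stratum from the stability inequalities. In Lemma \ref{lem:limit} the limit is determined by $s_r$. Since $f_r$ and $h_r$ stay nonzero, removing common roots or vanishing leading coefficients can never make $p_r$ or $q_r$ negative.
\end{rem}

\end{document}
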